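\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{The weak Hopf conjecture for Zoll two-spheres and complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weak Hopf conjecture of Gromoll and Tapp, in arbitrary codimension, when the soul is a round two-sphere. The same holds for every Zoll metric on $S^2$ and for the Fubini-Study metric on $\mathbb{CP}^n$. These results follow from an obstruction to positive sectional curvature for Riemannian submersions with compact holonomy over such a base. The fibers are not required to be totally geodesic, and no smallness assumption is made.
\end{abstract}
\maketitle

\section{Introduction}

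It is a long-standing problem to decide which fiber bundles carry metrics of positive sectional curvature. For products of spheres, the picture has changed recently. Brendle and Hung \cite{BH} found a positively curved metric on $S^2 \times S^2$, and Guo, Fang, and Lu \cite{GFL} found one on $S^2 \times S^3$. On several such products, a projection can be made into a Riemannian submersion \cite{CGS}, \cite{LP}. Jiang \cite{Jiang} obtained a positively curved metric on $S^2 \times S^3$ which is invariant under the free action of $Sp(1)$, so that the projection to $S^2$ has compact holonomy.

Submersions with compact holonomy appear naturally in the soul theorem \cite{CG}: a small distance sphere about a soul fibers over the soul in this way. The weak Hopf conjecture of Gromoll and Tapp \cite{GT} asserts that, for a complete metric of nonnegative curvature on $S^n \times \mathbb{R}^k$, these distance spheres never have positive curvature. Gromoll and Tapp classified the nonnegatively curved metrics on $S^2 \times \mathbb{R}^2$. Tapp proved rigidity theorems for $S^2 \times \mathbb{R}^3$ and $S^2 \times \mathbb{R}^4$ in \cite{Tapp3}, \cite{Tapp4}. Speran\c{c}a \cite{Speranca} showed that bounded holonomy is incompatible with positive curvature whenever the base has odd dimension.

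Throughout this paper, $B$ denotes either $S^2$ with a Zoll metric (all geodesics are simple, closed, and of equal length) or $\mathbb{CP}^n$ with the Fubini-Study metric. Let $G$ be a compact connected Lie group which acts smoothly on a closed connected manifold $F$. Let $P$ be a principal $G$-bundle over $B$, and put $M = P \times_G F$. We call a metric on $M$ \textit{adapted} if the projection $\pi: M \to B$ is a Riemannian submersion whose horizontal distribution comes from a connection on $P$. The metrics on the fibers are arbitrary. In particular, they need not be invariant under $G$.

Our main result reads as follows.

\begin{theorem}
\label{main}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(i)] $F$ is a simply connected compact rank one symmetric space of dimension at least $4$, and $G$ is the identity component of its isometry group.
\item[(ii)] $\dim F \geq 2$, and $G$ is the product of a torus and a simply connected group.
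\end{itemize}
Then no adapted metric on $M$ has positive sectional curvature. If an adapted metric has nonnegative sectional curvature, then some horizontal geodesic carries a non-zero parallel Jacobi field which is orthogonal to it.
\end{theorem}

Every compact connected Lie group has a finite cover as in (ii). Hence, the conclusion holds for every $G$ if $P$ is trivial and $\dim F \geq 2$.

\begin{corollary}
\label{soul}
Let $Q$ be a complete noncompact manifold with nonnegative sectional curvature. Suppose that $B$ is a soul of $Q$ and that its normal bundle $E$ has rank $k \geq 3$. If a sufficiently small distance sphere about $B$ has positive sectional curvature, then $k \leq 4$ and $w_2(E) \neq 0$. In particular, for every $k \geq 3$, the weak Hopf conjecture holds for all metrics on $S^2 \times \mathbb{R}^k$ whose soul is round or Zoll.
\end{corollary}

For $B = \mathbb{CP}^n$ with $n \geq 2$, case (i) also gives the inequality $\dim F < \dim B$ of Petersen and Wilhelm for positively curved adapted metrics on bundles of simply connected rank one symmetric spaces. This inequality fails for general submersions \cite{LP}.

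The hypotheses of Theorem \ref{main} cannot simply be dropped. The Hopf fibration has $\dim F = 1$. Wallach's flag manifold \cite{Wallach} is a positively curved bundle over $\mathbb{CP}^2$ with $F = S^2$ and $G = SO(3)$. Moreover, Liu and Xu \cite{LX} constructed positively curved invariant metrics on $S^2 \times Sp(1)$ whose base is arbitrarily close to the round sphere. Thus, the theorem does not extend to any neighborhood of the round metric on $S^2$. We do not decide the weak Hopf conjecture for other metrics on the soul, or for round spheres of even dimension greater than two. The case $k=4$, $w_2(E) \neq 0$ is also left open.

Let us describe the argument. To a closed geodesic in $B$, we associate its holonomy $a \in G$ and an average $m \in \mathfrak{g}$ of the curvature of the connection. A vertical covector has a momentum $w \in \mathfrak{g}$. If $w$ is fixed by $a$ and orthogonal to $m$, we can tilt the corresponding family of mixed two-planes so that its average curvature is nonpositive (see Proposition \ref{necessary}). Positive curvature therefore assigns a sign to every momentum which is fixed by the holonomy. We then rotate the geodesic until it returns with the opposite orientation. This replaces $a$ by $a^{-1}$ and leaves the signs unchanged. In Section \ref{framework}, we show that this is impossible.

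Several ingredients have appeared before. The comparison of index forms in a submersion is due to O'Neill \cite{ONeill}, and the vertical fields that we use are the dual holonomy fields of Speran\c{c}a \cite{Speranca}. The curvature formula in Appendix \ref{formula} is closely related to the inequalities of Chaves, Derdzi\'nski, and Rigas \cite{CDR} and Tapp \cite{Tapp}. The signs behave like the Krein signatures of Floquet multipliers (see \cite{Ekeland}).

\section{A topological framework}
\label{framework}

Let $G$ be a compact connected Lie group, and fix an $\Ad$-invariant inner product on $\mathfrak{g}$. Let $T$ be a maximal torus with Lie algebra $\mathfrak{t}$ and Weyl group $W$. We normalize the roots so that $\Ad_{\exp \xi}$ has eigenvalues $e^{i\alpha(\xi)}$, and we identify them with vectors in $\mathfrak{t}$. An element $a \in G$ is regular if the fixed space of $\Ad_a$ has dimension $\dim T$. The alcoves are the components of
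\[\mathfrak{t}_{\text{\rm reg}} = \{\xi \in \mathfrak{t}: \alpha(\xi) \notin 2\pi\mathbb{Z} \text{ for all roots } \alpha\}.\]
We denote the fundamental alcove by $\Delta$, the closed fundamental chamber by $\mathfrak{t}_+$, and the longest element of $W$ by $u_0$. We need the following standard facts (see \cite{BtD}, Chapter V):
\begin{itemize}
\item[(a)] The singular elements form a compact set, which is covered by the smooth images of finitely many manifolds of dimension at most $\dim G - 3$.
\item[(b)] The map $(hT,\xi) \mapsto h \exp(\xi) \, h^{-1}$ is a covering map from $G/T \times \Delta$ onto the set of regular elements.
\item[(c)] If $G$ is simply connected, then $W$ and the translations by the kernel of $\exp: \mathfrak{t} \to T$ generate a group which acts simply transitively on the set of alcoves.
\end{itemize}

Let $\mathcal{C} \subset \mathfrak{g}$ be a non-empty compact $\Ad$-invariant set with $-\mathcal{C} = \mathcal{C}$. We say that a pair $(a,m) \in G \times \mathfrak{g}$ is \textit{admissible} if
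\[\langle m,w \rangle \neq 0 \quad \text{for all } w \in \mathcal{C} \text{ with } \Ad_a w = w.\]
A \textit{reversing path} is a continuous path $(a_s,m_s)$, $s \in [0,1]$, of admissible pairs such that $a_1 = a_0^{-1}$ and $m_1 = m_0$.

\begin{lemma}
\label{regular}
If there is a reversing path, then there is one for which every $a_s$ is regular.
\end{lemma}

\textbf{Proof.}
Since $\mathcal{C}$ is compact, the admissible pairs form an open set. Hence, we may replace $a_s$ by any path which is uniformly close to it, provided that its endpoints are inverse to each other. We choose a regular element $b$ close to $a_0$ and modify the path near its ends so that it runs from $b$ to $b^{-1}$. By (a), a generic smooth approximation with the same endpoints avoids the singular elements. Lemma \ref{regular} is proved. \\

\begin{proposition}
\label{signs}
Suppose that there is a reversing path. Then we can find a continuous function $\varepsilon: \mathcal{C} \cap \mathfrak{t} \to \{1,-1\}$, an element $u \in W$, and a path $\xi_s$, $s \in [0,1]$, in $\Delta$ such that
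\begin{equation}
\label{sign.rules}
\varepsilon(-w) = -\varepsilon(w), \qquad \varepsilon(uw) = \varepsilon(w)
\end{equation}
for all $w \in \mathcal{C} \cap \mathfrak{t}$, and
\begin{equation}
\label{endpoints}
\exp(u\xi_1 + \xi_0) = 1.
\end{equation}
\end{proposition}

\textbf{Proof.}
By Lemma \ref{regular} and (b), we may write $a_s = h_s \exp(\xi_s) \, h_s^{-1}$, where $h_sT$ and $\xi_s \in \Delta$ depend continuously on $s$. If $w \in \mathcal{C} \cap \mathfrak{t}$, then $\Ad_{h_s} w$ lies in $\mathcal{C}$ and is fixed by $\Ad_{a_s}$. Consequently,
\[\varepsilon(w) = \text{\rm sign} \, \langle m_s,\Ad_{h_s} w \rangle\]
is non-zero and independent of $s$. This function is continuous and odd.

Put $h = h_0^{-1} h_1$. The relation $a_1 = a_0^{-1}$ gives $h \exp(\xi_1) \, h^{-1} = \exp(-\xi_0)$. Both $\exp(\xi_1)$ and $\exp(-\xi_0)$ have the fixed space $\mathfrak{t}$ in $\mathfrak{g}$. Therefore, $\Ad_h$ restricts to an element $u \in W$, and (\ref{endpoints}) holds. Since $m_1 = m_0$, we have
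\[\langle m_1,\Ad_{h_1} w \rangle = \langle m_0,\Ad_{h_0}(uw) \rangle.\]
This gives $\varepsilon(w) = \varepsilon(uw)$. Proposition \ref{signs} is proved. \\

In the next three propositions, we rule out the existence of a reversing path. In each proof, we argue by contradiction and let $\varepsilon$, $u$, and $\xi_s$ be as in Proposition \ref{signs}.

\begin{proposition}
\label{simply.connected}
Suppose that $G$ is the product of a torus and a simply connected group $G'$, and that $\mathcal{C}$ is connected. Then there is no reversing path.
\end{proposition}

\textbf{Proof.}
We indicate components in the Lie algebra of $G'$ by a prime. Put $\lambda = u\xi_1 + \xi_0$. By (\ref{endpoints}), the map $\xi' \mapsto u_0(u\xi' - \lambda')$ belongs to the group described in (c). It sends $\xi_1'$ to $-u_0\xi_0'$. Both points lie in the fundamental alcove of $G'$, because this alcove is invariant under $-u_0$. By (c), the map is the identity. Thus, $u = u_0$.

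Each adjoint orbit meets $\mathfrak{t}_+$ in exactly one point, and this point depends continuously on the orbit. Hence, $\mathcal{C} \cap \mathfrak{t}_+$ is a continuous image of $\mathcal{C}$. It is therefore non-empty and connected, and $\varepsilon$ is constant on it. On the other hand, $-u_0$ maps $\mathcal{C} \cap \mathfrak{t}_+$ to itself, and (\ref{sign.rules}) gives $\varepsilon(-u_0w) = -\varepsilon(w)$. This contradiction proves Proposition \ref{simply.connected}. \\

\begin{proposition}
\label{orthogonal}
Suppose that $G = SO(k)$ with $k \geq 5$, and that $\mathcal{C}$ contains a non-zero element of rank two. Then there is no reversing path.
\end{proposition}

\textbf{Proof.}
Let $r = \lfloor \frac{k}{2} \rfloor$, and let $e_1,\hdots,e_r \in \mathfrak{t}$ generate the rotations of $r$ mutually orthogonal two-planes. After rescaling $\mathcal{C}$, we may assume that $\pm e_i \in \mathcal{C}$ for all $i$. We write $\xi_s = \sum_{i=1}^r \theta_i(s) \, e_i$. Since $\xi_s \in \mathfrak{t}_{\text{\rm reg}}$, the numbers $\cos \theta_1(s),\hdots,\cos \theta_r(s)$ are pairwise distinct. Their order is thus independent of $s$. If $k$ is odd, none of them is equal to $1$.

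The element $u$ is a signed permutation of $e_1,\hdots,e_r$. If $ue_i = \pm e_j$, then (\ref{endpoints}) gives $\cos \theta_i(1) = \cos \theta_j(0)$. As the order of the cosines is the same for $s=0$ and $s=1$, it follows that $j=i$. Now (\ref{sign.rules}) forces $ue_i = e_i$. Using (\ref{endpoints}) again, we obtain
\[\sin \theta_i(1) = -\sin \theta_i(0)\]
for each $i$. Consequently, each of the functions $\cos \theta_i$ attains one of the values $1$ and $-1$. Only the largest of these functions can attain $1$, and only the smallest can attain $-1$. Hence, $r \leq 2$ if $k$ is even, and $r \leq 1$ if $k$ is odd. This contradicts the assumption $k \geq 5$ and proves Proposition \ref{orthogonal}. \\

\begin{proposition}
\label{projective}
Suppose that $G = PU(l+1)$ with $l \geq 2$, or $G = Sp(l+1)/\{\pm 1\}$ with $l \geq 1$. Assume that $\mathcal{C}$ contains a non-zero multiple of a short root. (For $PU(l+1)$, every root counts as short.) Then there is no reversing path.
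\end{proposition}

\textbf{Proof.}
Put $\tau = -u$. By (\ref{sign.rules}), $\tau$ has no fixed point in $\mathcal{C} \cap \mathfrak{t}$. Since $W$ acts transitively on the short roots, it suffices to find a short root which is fixed by $\tau$.

Let $\lambda = u\xi_1 + \xi_0$. By (\ref{endpoints}), we have $\alpha(\lambda) \in 2\pi\mathbb{Z}$ for every root $\alpha$. Hence, the affine isometry $\xi \mapsto \tau\xi + \lambda$ permutes the alcoves. It sends $\xi_1$ to $\xi_0$, so it preserves $\Delta$. Therefore, $\tau$ permutes the roots which are inward normals to the walls of $\Delta$. In other words, $\tau$ induces an automorphism of the extended Dynkin diagram, and it is determined by this automorphism.

For $PU(l+1)$, the diagram is a cycle with $l+1$ vertices. Its rotations are induced by elements of $W$. Since $l \geq 2$, we have $-1 \notin W$, and so $\tau \notin W$. Thus, $\tau$ is a reflection of the cycle. It either fixes a vertex $\alpha$, or it interchanges two adjacent vertices $\alpha$ and $\beta$. In the second case, it fixes the root $\alpha+\beta$.

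For $Sp(l+1)/\{\pm 1\}$, the short vertices of the diagram are the roots $e_i-e_{i+1}$, $1 \leq i \leq l$, in the usual notation. They are permuted by $\tau$. Hence, $\tau$ fixes their sum, which is the short root $e_1-e_{l+1}$. Proposition \ref{projective} is proved. \\

\section{The closed geodesics of the base}
\label{base}

Let $J$ denote the complex structure of $B$. On $S^2$, this is the rotation by $\frac{\pi}{2}$. All unit-speed geodesics of $B$ have the same period $L$. Fix one of them and call it $\gamma$. By a periodic field, we mean a smooth $L$-periodic vector field along $\gamma$ which is orthogonal to $\gamma'$. For periodic fields $Z_1$ and $Z_2$, we put
\[I(Z_1,Z_2) = \int_0^L \big ( \langle Z_1',Z_2' \rangle - R^B(Z_1,\gamma',\gamma',Z_2) \big ) \, dt.\]
Our sign convention is such that $R(X,Y,Y,X)$ is positive on the round sphere.

\begin{lemma}
\label{index.one}
Every parallel periodic field is a multiple of $J\gamma'$. The form $I$ has index one.
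\end{lemma}

\textbf{Proof.}
Suppose first that $B$ is a Zoll two-sphere, with Gauss curvature $K$. The first statement is clear. All solutions of $z''+Kz=0$ along $\gamma$ are $L$-periodic. By the theorem of Bott and Samelson (\cite{Besse}, Theorem 7.23), the generator of the cohomology ring has degree $j+1$, where $j$ is the number of conjugate points in $(0,L)$. Thus, $j=1$, and each non-trivial solution has exactly two zeros in $[0,L)$. By the oscillation theorem for Hill's equation, $0$ is the second and third periodic eigenvalue of $-\frac{d^2}{dt^2}-K$. So there is exactly one negative eigenvalue.

Suppose next that $B = \mathbb{CP}^n$, scaled so that the holomorphic sectional curvature is $4$. Then $L=\pi$. Parallel transport around $\gamma$ fixes $J\gamma'$ and acts as $-1$ on $\{\gamma',J\gamma'\}^\perp$. This gives the first statement. The eigenvalues of $I$ are $4j^2-4$ in the direction $J\gamma'$ and $(2j+1)^2-1$ in the remaining directions, where $j \geq 0$ is an integer. The only negative one is the simple eigenvalue $-4$. Lemma \ref{index.one} is proved. \\

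\begin{lemma}
\label{primitive}
Assume that $B$ has nonnegative sectional curvature. Let $\phi$ be a periodic field with $\int_0^L \langle \phi,J\gamma' \rangle \, dt = 0$. Then there is a periodic field $Z$ with $Z'=\phi$ and $I(Z,Z) \geq 0$.
\end{lemma}

\textbf{Proof.}
Put $N = J\gamma'$. The covariant derivative is a skew-adjoint elliptic operator on periodic fields, and its kernel is spanned by $N$. Hence, the equation $Z'=\phi$ has a periodic solution.

We have $I(N,N) < 0$. This is clear for $\mathbb{CP}^n$. On a surface, $I(N,N) = -\int_0^L K \, dt$, and $K$ cannot vanish identically along $\gamma$, since the index is not zero. After adding a multiple of $N$ to $Z$, we may therefore assume that $I(Z,N)=0$. If $I(Z,Z)$ were negative, then $I$ would be negative definite on the two-dimensional space spanned by $Z$ and $N$. This is excluded by Lemma \ref{index.one}. Lemma \ref{primitive} is proved. \\

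\section{A necessary condition for positive sectional curvature}

We now fix an adapted metric on $M = P \times_G F$. Let $\Omega$ be the curvature of the associated connection on $P$. For $p \in P$ over $b \in B$ and $X,Y \in T_bB$, we write $\Omega_p(X,Y) \in \mathfrak{g}$ for its value on the horizontal lifts. Thus, $\Omega_{pa} = \Ad_a^{-1} \Omega_p$ for $a \in G$. We regard $p$ as a diffeomorphism from $F$ onto $\pi^{-1}(b)$, given by $q \mapsto [p,q]$.

For $\xi \in \mathfrak{g}$, let $\xi_F$ denote the induced vector field on $F$. The moment map $\mu: T^*F \to \mathfrak{g}$ is defined by $\langle \mu(\alpha),\xi \rangle = \alpha(\xi_F)$. It is $G$-equivariant. Let $\Sigma \subset T^*F$ be the unit cosphere bundle of an auxiliary $G$-invariant metric on $F$, and put
\begin{equation}
\label{definition.of.C}
\mathcal{C} = \mu(\Sigma).
\end{equation}
This set is compact, $\Ad$-invariant, and symmetric. It is connected if $\dim F \geq 2$.

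Let $\gamma$ be a unit-speed geodesic in $B$, and let $p(t)$ be a horizontal lift of $\gamma$ to $P$. We define $a \in G$ and $m \in \mathfrak{g}$ by
\begin{equation}
\label{definition.of.pair}
p(t+L) = p(t) \, a, \qquad m = \int_0^L \Omega_{p(t)}(\gamma',J\gamma') \, dt.
\end{equation}

\begin{proposition}
\label{necessary}
Assume that $M$ has nonnegative sectional curvature. If the pair $(a,m)$ is not admissible, then some horizontal lift of $\gamma$ to $M$ carries a non-zero parallel Jacobi field which is orthogonal to it.
\end{proposition}

\textbf{Proof.}
By assumption, there is an element $w \in \mathcal{C}$ with $\Ad_a w = w$ and $\langle m,w \rangle = 0$. The set $\Sigma_w = \{\alpha \in \Sigma: \mu(\alpha) = w\}$ is non-empty and invariant under $a$.

Let $\alpha \in \Sigma_w$ be a covector at $q \in F$. The curve $c_\alpha(t) = [p(t),q]$ is a horizontal geodesic in $M$. We define a vertical vector field $\nu_\alpha$ along $c_\alpha$ by
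\[\langle \nu_\alpha(t),dp(t)_q \, \eta \rangle = \alpha(\eta) \quad \text{for all } \eta \in T_qF.\]
The fields $t \mapsto dp(t)_q \, \eta$ are exactly the holonomy fields along $c_\alpha$. Hence, $\nu_\alpha$ is a dual holonomy field in the sense of Appendix \ref{formula}. It is nowhere zero, and it is bounded because $P$ and $\Sigma$ are compact.

The vertical part of the bracket of the horizontal lifts of two vector fields $X$ and $Y$ on $B$ is $-dp_q \, (\Omega_p(X,Y))_F$ at the point $[p,q]$. Therefore, the field $\phi$ defined in (\ref{definition.of.phi}) satisfies
\[\langle \phi(t),Y \rangle = -\frac{1}{2} \, \langle w,\Omega_{p(t)}(\gamma',Y) \rangle\]
for all $Y \in T_{\gamma(t)}B$. In particular, $\phi$ is orthogonal to $\gamma'$ and does not depend on the choice of $\alpha \in \Sigma_w$. It is periodic since $\Ad_a w = w$. Moreover,
\[\int_0^L \langle \phi,J\gamma' \rangle \, dt = -\frac{1}{2} \, \langle w,m \rangle = 0.\]
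By O'Neill's formula, $B$ has nonnegative curvature. Lemma \ref{primitive} gives a periodic field $Z$ with $Z'=\phi$ and $I(Z,Z) \geq 0$.

Let $V_\alpha$ be the sum of $\nu_\alpha$ and the horizontal lift of $Z$ along $c_\alpha$. This field is bounded, nowhere zero, and orthogonal to $c_\alpha'$. We put
\[f_\alpha = R(V_\alpha,c_\alpha',c_\alpha',V_\alpha) + 3 \, |(V_\alpha')^v|^2 \geq 0,\]
where the superscript $v$ denotes the vertical component. Integrating the identity in Proposition \ref{curvature.formula} over $j$ periods, we obtain
\[\int_0^{jL} f_\alpha \, dt \leq -j \, I(Z,Z) + C \leq C,\]
where $C$ is independent of $j$.

The function $f_\alpha(t)$ is continuous in $(\alpha,t)$. It follows from (\ref{definition.of.pair}) and the periodicity of $Z$ that $f_\alpha(t+L) = f_{a\alpha}(t)$. Hence,
\[\sum_{j=0}^\infty \int_0^L f_{a^j\alpha} \, dt < \infty.\]
Since $G$ is compact, every integer power of $a$ is a limit of powers $a^j$ with $j \to +\infty$. Consequently, $\int_0^L f_{a^i\alpha} \, dt = 0$ for all $i \in \mathbb{Z}$. Thus, $f_\alpha$ vanishes identically.

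This shows that $(V_\alpha')^v=0$. By (\ref{horizontal.part}), the horizontal part of $V_\alpha'$ is the lift of $Z'-\phi=0$. So $V_\alpha$ is parallel. Finally, the symmetric bilinear form $R(\cdot,c_\alpha',c_\alpha',\cdot)$ is nonnegative and vanishes on $(V_\alpha,V_\alpha)$. Hence, $V_\alpha$ lies in its kernel, and $V_\alpha$ is a Jacobi field. Proposition \ref{necessary} is proved. \\

\section{Existence of a parallel Jacobi field}

It remains to produce a reversing path from the geodesics of $B$.

\begin{proposition}
\label{reversal}
Suppose that the pair (\ref{definition.of.pair}) is admissible for every unit-speed geodesic of $B$ and every horizontal lift to $P$. Then there is a reversing path for the set (\ref{definition.of.C}).
\end{proposition}

\textbf{Proof.}
Fix a point $b \in B$, a point $p \in P$ over $b$, and a unit vector $X \in T_bB$. For $s \in [0,1]$, let $\gamma_s$ be the geodesic with initial velocity $\cos(\pi s) \, X + \sin(\pi s) \, JX$. Let $p_s(t)$ be its horizontal lift with $p_s(0)=p$. The associated pairs $(a_s,m_s)$ are admissible and depend continuously on $s$.

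We have $\gamma_1(t) = \gamma_0(-t)$ and $p_1(t) = p_0(-t)$. This gives $a_1 = a_0^{-1}$. The expression $\Omega(\gamma',J\gamma')$ is even in $\gamma'$, and so
\[m_1 = \int_{-L}^0 \Omega_{p_0(t)}(\gamma_0',J\gamma_0') \, dt = \Ad_{a_0} m_0.\]
In particular, $\langle m_1,w \rangle = \langle m_0,w \rangle$ whenever $w$ is fixed by $\Ad_{a_1}$. Hence, the pairs $(a_1,(1-\sigma) \, m_1 + \sigma \, m_0)$ are admissible for all $\sigma \in [0,1]$. Appending this segment yields a reversing path. Proposition \ref{reversal} is proved. \\

\textbf{Proof of Theorem \ref{main}.}
We claim that there is no reversing path for the set (\ref{definition.of.C}). In case (ii), this is Proposition \ref{simply.connected}.

In case (i), we use the symmetric metric on $F$ as the auxiliary metric. Up to a scale factor, $\mathcal{C}$ is then the adjoint orbit of an infinitesimal transvection. There are four possibilities:
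\begin{itemize}
\item If $F = S^{k-1}$ with $k \geq 5$, a transvection is a rotation of a two-plane. The claim follows from Proposition \ref{orthogonal}.
\item If $F = \mathbb{CP}^l$ with $l \geq 2$, an infinitesimal transvection is conjugate to a multiple of $\text{\rm diag}(i,-i,0,\hdots,0)$, that is, of a root. The claim follows from Proposition \ref{projective}.
\item If $F = \mathbb{HP}^l$, the same matrix is a multiple of a short root of $Sp(l+1)$. Again, Proposition \ref{projective} applies.
\item If $F$ is the Cayley plane, then $G = F_4$ is simply connected, and we are in case (ii).
\end{itemize}

Now let $M$ carry an adapted metric of nonnegative sectional curvature. By the claim and Proposition \ref{reversal}, the pair (\ref{definition.of.pair}) fails to be admissible for some geodesic. Proposition \ref{necessary} provides the parallel Jacobi field. Together with the velocity of the geodesic, this field spans a two-plane of zero curvature. Theorem \ref{main} is proved. \\

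\textbf{Proof of Corollary \ref{soul}.}
Let $r>0$ be smaller than the normal injectivity radius of the soul. The map $v \mapsto \exp(rv)$ identifies the unit sphere bundle of $E$ with the distance sphere $S_r$. By Perelman's theorem \cite{Perelman}, the map which sends $\exp(v)$ to the base point of $v \in E$ is a Riemannian submersion from $Q$ to $B$. Moreover, if $v(t)$ is a parallel unit normal field along a geodesic in $B$, then $t \mapsto \exp(r \, v(t))$ is a horizontal geodesic. These curves lie in $S_r$. Hence, the induced metric on $S_r$ is adapted, with $F = S^{k-1}$ and $G = SO(k)$. Note that $E$ is orientable because $B$ is simply connected.

If $k \geq 5$, we apply case (i) of Theorem \ref{main}. If $k \geq 3$ and $w_2(E)=0$, the frame bundle of $E$ and its connection lift to the simply connected group $\text{\rm Spin}(k)$, and we apply case (ii). In both cases, $S_r$ does not have positive sectional curvature.

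Finally, if $Q$ is diffeomorphic to $S^2 \times \mathbb{R}^k$, then $w_2(E) = w_2(TQ|_B) = 0$. Corollary \ref{soul} is proved. \\

\appendix

\section{A formula for the curvature along a horizontal geodesic}
\label{formula}

Let $\pi: M \to B$ be a Riemannian submersion between closed manifolds. For horizontal vector fields $X$ and $Y$, O'Neill's tensor is given by $A_XY = (D_XY)^v = \frac{1}{2} \, [X,Y]^v$.

Let $c$ be a horizontal unit-speed geodesic, and put $X = c'$ and $\gamma = \pi \circ c$. A holonomy field along $c$ is the variation field of a family of horizontal lifts of $\gamma$. The holonomy fields span the vertical space at each point of $c$. Following \cite{Speranca}, we call a vertical field $\nu$ along $c$ a dual holonomy field if $\langle \nu,U \rangle$ is constant for every holonomy field $U$. Given such a field, we define a vector field $\phi$ along $\gamma$ by
\begin{equation}
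\label{definition.of.phi}
\langle \phi,Y \rangle = \langle \nu,A_X\tilde{Y} \rangle,
\end{equation}
where $\tilde{Y}$ denotes the horizontal lift of $Y$.

\begin{proposition}
\label{curvature.formula}
Let $\nu$ be a dual holonomy field, let $Z$ be a vector field along $\gamma$, and put $V = \tilde{Z}+\nu$. Then
\begin{equation}
\label{horizontal.part}
d\pi(V') = Z'-\phi
\end{equation}
and
\begin{align*}
&R(V,X,X,V) + 3 \, |(V')^v|^2 \\
&= |Z'-\phi|^2 - |Z'|^2 + R^B(Z,\gamma',\gamma',Z) - \beta',
\end{align*}
where $\beta = \langle (Dd\pi)(V,V),\gamma' \rangle$. In particular, $|\beta| \leq C \, |V|^2$.
\end{proposition}

\textbf{Proof.}
The horizontal part of $\tilde{Z}'$ is the lift of $Z'$. Moreover, $\langle \nu',\tilde{Y} \rangle = -\langle \nu,A_X\tilde{Y} \rangle$ for every field $Y$ along $\gamma$. This gives (\ref{horizontal.part}).

We consider the variation $c_\sigma(t) = \exp_{c(t)}(\sigma V(t))$ and its projection $\gamma_\sigma = \pi \circ c_\sigma$. Since $\pi$ is a Riemannian submersion,
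\[|c_\sigma'|^2 = |\gamma_\sigma'|^2 + |(c_\sigma')^v|^2.\]
We differentiate this identity twice at $\sigma=0$. Here, we use that $D_\sigma \partial_\sigma c_\sigma = 0$, that $D_\sigma \partial_\sigma \gamma_\sigma = (Dd\pi)(V,V)$ at $\sigma=0$, and that $(c_0')^v=0$. The result is
\begin{equation}
\label{second.variation}
|V'|^2 - R(V,X,X,V) = |Z'|^2 - R^B(Z,\gamma',\gamma',Z) + \beta' + |H|^2,
\end{equation}
where $H$ is the covariant derivative of $(c_\sigma')^v$ with respect to $\sigma$ at $\sigma=0$. The field $H$ is vertical.

To compute $H$, let $U$ be a holonomy field. Locally, we extend $U$ and $\nu$ to vertical vector fields, and we extend $X$ and $\tilde{Z}$ to horizontal lifts of vector fields on $B$. Differentiating $\langle c_\sigma',U \rangle$ gives
\[\langle H,U \rangle = \langle V',U \rangle + \langle X,D_{\tilde{Z}}U \rangle + \langle X,D_\nu U \rangle.\]
By the antisymmetry of $A$,
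\[\langle X,D_{\tilde{Z}}U \rangle = -\langle A_{\tilde{Z}}X,U \rangle = \langle A_X\tilde{Z},U \rangle = \langle \tilde{Z}',U \rangle.\]
The second fundamental form of the fibers is symmetric, and $D_UX = U'$ because $U$ is a holonomy field. As $\langle U,\nu \rangle$ is constant along $c$, we obtain
\[\langle X,D_\nu U \rangle = \langle X,D_U\nu \rangle = -\langle U',\nu \rangle = \langle U,\nu' \rangle.\]
Therefore, $H = 2 \, (V')^v$. We substitute this into (\ref{second.variation}) and use the identity $|V'|^2 = |Z'-\phi|^2 + |(V')^v|^2$. Proposition \ref{curvature.formula} is proved. \\

\begin{thebibliography}{99}
\bibitem{Besse}
A.L.~Besse, \textit{Manifolds all of whose geodesics are closed,} Springer-Verlag (1978)

\bibitem{BH}
S.~Brendle and P.-K.~Hung, \textit{A metric on $S^2 \times S^2$ with positive sectional curvature,} arXiv:2608.19068

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck, \textit{Representations of compact Lie groups,} Springer-Verlag (1985)

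\bibitem{CGS}
L.F.~Cavenaghi, B.~Georgiev, and L.D.~Speran\c{c}a, \textit{Positively curved submersion metrics on $S^2 \times S^2$ through Cheeger deformations,} arXiv:2612.00352

\bibitem{CDR}
L.M.~Chaves, A.~Derdzi\'nski, and A.~Rigas, \textit{A condition for positivity of curvature,} Bol. Soc. Brasil. Mat. 23, 153--165 (1992)

\bibitem{CG}
J.~Cheeger and D.~Gromoll, \textit{On the structure of complete manifolds of nonnegative curvature,} Ann. of Math. 96, 413--443 (1972)

\bibitem{Ekeland}
I.~Ekeland, \textit{Convexity methods in Hamiltonian mechanics,} Springer-Verlag (1990)

\bibitem{GT}
D.~Gromoll and K.~Tapp, \textit{Nonnegatively curved metrics on $S^2 \times \mathbb{R}^2$,} Geom. Dedicata 99, 127--136 (2003)

\bibitem{GFL}
S.~Guo, E.X.~Fang, and J.~Lu, \textit{A metric with positive sectional curvature on $S^2 \times S^3$,} arXiv:2608.22133

\bibitem{Jiang}
Jiang, \textit{Positive sectional curvature on $S^2 \times S^3$ with full isometry group $Sp(1)$,} arXiv:2612.24891

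\bibitem{LP}
X.~Li and P.~Petersen, \textit{Positive sectional curvature on products of spheres with Riemannian submersions onto both factors,} arXiv:2612.08416

\bibitem{LX}
K.~Liu and H.~Xu, \textit{Positive sectional curvature on $S^2 \times S^3 \times S^2$,} arXiv:2612.19579

\bibitem{ONeill}
B.~O'Neill, \textit{Submersions and geodesics,} Duke Math. J. 34, 363--373 (1967)

\bibitem{Perelman}
G.~Perelman, \textit{Proof of the soul conjecture of Cheeger and Gromoll,} J. Diff. Geom. 40, 209--212 (1994)

\bibitem{Speranca}
L.D.~Speran\c{c}a, \textit{On Riemannian foliations over positively curved manifolds,} J. Geom. Anal. 28, 2206--2224 (2018)

\bibitem{Tapp}
K.~Tapp, \textit{Conditions for nonnegative curvature on vector bundles and sphere bundles,} Duke Math. J. 116, 77--101 (2003)

\bibitem{Tapp3}
K.~Tapp, \textit{Rigidity for nonnegatively curved metrics on $S^2 \times \mathbb{R}^3$,} Ann. Global Anal. Geom. 25, 43--58 (2004)

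\bibitem{Tapp4}
K.~Tapp, \textit{Metrics with nonnegative curvature on $S^2 \times \mathbb{R}^4$,} Ann. Global Anal. Geom. 42, 61--77 (2012)

\bibitem{Wallach}
N.~Wallach, \textit{Compact homogeneous Riemannian manifolds with strictly positive curvature,} Ann. of Math. 96, 277--295 (1972)
\end{thebibliography}
\end{document}
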